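# Equivalence testing with prefix queries via the ballot theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adar, Fischer and Levi proved that equivalence of two distributions on $\{0,1\}^n$ can be tested with $\tilde O(n/\varepsilon^2)$ prefix queries. We give a short, self-contained proof. The tester runs pairs of random walks until one walk of the pair hits zero, and it accepts if all the pairs finish within a fixed budget. The analysis consists of the ballot theorem, one quadratic inequality summed over a tree, and Markov's inequality. It gives the sharper bound $O((n/\varepsilon^2)\log(2n/\varepsilon))$.

## 1. The theorem and its background

Let $\tau,\mu$ be distributions on $\{0,1\}^n$, and let $v$ be a binary string of length less than $n$. A *prefix query* at $v$ returns a sample conditioned on starting with $v$. A *marginal prefix query* returns only the next bit of such a sample, so one prefix query simulates it. Answers are independent, and a query at a prefix of probability zero returns an error.

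**Theorem 1.** Let $0<\varepsilon<1$. Given prefix access to $\tau$ and marginal prefix access to $\mu$, one can distinguish $\tau=\mu$ from $d_{\rm TV}(\tau,\mu)>\varepsilon$, with success probability at least $2/3$, using
$$O\!\left(\frac{n}{\varepsilon^2}\log\frac{2n}{\varepsilon}\right)$$
queries in the worst case.

### Previous work

Bhattacharyya and Chakraborty [BC] obtained $\tilde O(n^2/\varepsilon^2)$ subcube queries. Theorem 1 with the bound $\tilde O(n/\varepsilon^2)$ is the main theorem of Adar, Fischer and Levi [AFL]. For small constant $\varepsilon$, the interval-query lower bound of [CRS] shows that $\Omega(n/\log n)$ prefix queries are necessary.

The proof in [AFL] has three parts.

1. Total variation distance is bounded in terms of a sum of one-bit $\chi^2$-divergences. This uses Pinsker's inequality, the KL chain rule, a case analysis comparing KL with $\chi^2$, and an auxiliary distribution with truncated conditional probabilities.
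2. A $\chi^2$-test for two coins is analysed with Chernoff bounds.
3. Levin's work-investment strategy [L] runs an amplified version of that test at every dyadic scale of the divergence.

The explicit algorithm in [AFL] makes $O((n/\varepsilon^2)\log^3(2n/\varepsilon))$ queries. The lemmas in the body of that paper state a bound with one logarithm fewer.

The shortest route I know from existing results replaces part 1 by the approximate chain rule for Hellinger distance ([J]; see [FHQR, Lemma D.2]) and part 2 by the coin test of [FJOPS]. It gives $O((n/\varepsilon^2)\log^2(2n/\varepsilon))$ queries. It still has all three parts, two of them inside citations. Parts 2 and 3 also appear in Kamath's recent tester for non-adaptive conditional samples [K].

### What is new

- **A single stopping rule replaces parts 2 and 3** (Lemma 2). There are no scales, estimates, amplification or Chernoff bounds. The one-bit divergence enters as a lower bound on the probability that the rule never stops.
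- **Completing a square replaces part 1** (Lemma 3). Up to a constant factor, this lemma follows from [J, FHQR]. The contribution is its direct proof, which also gives the optimal constant $1$.
- **The result is stronger.** Only one logarithmic factor remains, and Section 4 shows that marginal access suffices for both distributions.

The ballot theorem and its inductive proof are classical [T]. Comparing two coins sequentially through paired tosses goes back to Wald [W]. Abandoning a coin when a random walk hits a barrier is used for other coin problems in [CK, LV]. Lemma 3 is a squared version of the standard hybrid argument, whose linear version gives the inequality used in [BC]. No cited result is assumed in the proofs below.

## 2. The tester

A *step at $v$* is a difference $X-Y\in\{-1,0,1\}$, where $X$ and $Y$ are fresh samples of the bit following $v$ under $\tau$ and under $\mu$, respectively.

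> **Race at $v$.** In the first round, draw one step at $v$ and set two counters to its value. Then, as long as both counters are nonzero, play another round: add a fresh step to the first counter and another fresh step to the second.

> **Tester.** Let $N=\lceil 2n/\varepsilon^2\rceil$ and $B=\lceil 24N\ln N\rceil$. Repeat $N$ times: draw $x\sim\tau$ and a uniform $i\in\{0,\dots,n-1\}$, and run a race at $x_1\cdots x_i$.
>
> Accept if all $N$ races finish within $B$ rounds in total. If this budget runs out, or an oracle returns an error, stop and reject.

The tester makes at most $N+4B$ queries, which is the bound in Theorem 1.

Here is the intuition for using two counters. A walk with drift $\gamma$ avoids zero forever with probability about $\gamma$, while a fair walk avoids zero for $k$ steps with probability about $1/\sqrt k$. Two counters square these numbers. The first becomes $\gamma^2$, the scale of a $\chi^2$-divergence. The second becomes $1/k$, which sums to only a logarithm. Sharing the first step gives the right normalisation when the bits are nearly deterministic.

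## 3. The proof

For $p,q\in[0,1]$ define
$$D(p,q)=\frac{(p-q)^2}{\max\{p(1-q),\,q(1-p)\}},\qquad D(p,p)=0 .$$
Then $0\le D\le 1$ and $D(p,q)=D(q,p)=D(1-p,1-q)$.

### 3.1 One race

**Lemma 2.** Let $T$ be the number of rounds in a race with $X\sim\mathrm{Ber}(p)$ and $Y\sim\mathrm{Ber}(q)$.

(a) $\Pr[T=\infty]\ge D(p,q)$.

(b) If $p=q$, then $\Pr[T>k]\le 1/k$ for every integer $k\ge1$.

*Proof.* Write $s^+=\max\{s,0\}$. The ballot theorem says that if $k$ numbers from $\{-1,0,1\}$ with sum $s$ are put in uniformly random order, then all $k$ partial sums are positive with probability $s^+/k$. This is clear if $k=1$ or $s\le0$. Otherwise, condition on the last number $z$. The others have sum $s-z\ge0$, so by induction the probability is
$$\frac{\mathbb E[s-z]}{k-1}=\frac{s-s/k}{k-1}=\frac sk .$$
Independent steps are exchangeable, so their partial sums $S_1,S_2,\dots$ satisfy
$$\Pr[S_1,\dots,S_k>0]=\mathbb E[S_k^+]/k. \tag{1}$$

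By symmetry assume $p\ge q$. Let $a=p(1-q)$ be the probability that a step equals $+1$. If $a=0$, then $p=q\in\{0,1\}$ and $T=1$, so assume $a>0$.

Imagine that both counters keep running forever. Given that the shared first step is $+1$, they are independent, and by (1) each stays positive through round $k$ with probability $\mathbb E[S_k^+]/(ka)$. So the probability that both stay positive through round $k$ is
$$r_k=\frac{(\mathbb E[S_k^+])^2}{k^2a}.$$

(a) Since $\mathbb E[S_k^+]\ge\mathbb E[S_k]=k(p-q)$, we have $r_k\ge (p-q)^2/a=D(p,q)$ for all $k$. Let $k\to\infty$.

(b) If $p=q$, a step is symmetric and has variance $2a$. Hence $\mathbb E[S_k^+]=\frac12\mathbb E|S_k|\le\frac12\sqrt{2ak}$, and $r_k\le 1/(2k)$. A counter cannot change sign without hitting zero, so $\Pr[T>k]=2r_k\le1/k$. ∎

### 3.2 Summing over prefixes

Write $\tau(v)$ and $\mu(v)$ for the probabilities that a sample starts with $v$. For $|v|<n$, put
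$$p_v=\frac{\tau(v1)}{\tau(v)},\qquad q_v=\frac{\mu(v1)}{\mu(v)},\qquad D_v=D(p_v,q_v),$$
with the convention $0/0=0$.

**Lemma 3.** $\displaystyle\sum_{|v|<n}\tau(v)\,D_v\ \ge\ d_{\rm TV}(\tau,\mu)^2 .$

*Proof.* We first show that for all $p,q,y,z\in[0,1]$,
$$\big((1-q)y+qz\big)^2-(1-p)y^2-pz^2\ \le\ D(p,q). \tag{2}$$
By the symmetry $(p,q,y,z)\mapsto(1-p,1-q,z,y)$, assume $p\ge q$. With $d=y-z$, the left side equals
$$2(p-q)\,y\,d-(p-q^2)\,d^2\ \le\ 2(p-q)\,|d|-p(1-q)\,d^2\ \le\ D(p,q).$$
The last step is trivial if $p=q$, and otherwise follows by completing the square.

Now let $\delta=d_{\rm TV}(\tau,\mu)$, and choose $A\subseteq\{0,1\}^n$ with $\tau(A)-\mu(A)=\delta$. Define $h(x)=1-\delta\,\mathbf 1_A(x)$ for $x\in\{0,1\}^n$. Extend $h$ to shorter strings by averaging under $\mu$:
$$h(v)=(1-q_v)\,h(v0)+q_v\,h(v1).$$
All values of $h$ lie in $[0,1]$, and at the empty string $h(\emptyset)=1-\delta\mu(A)$. By (2),
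$$\tau(v)D_v\ \ge\ \tau(v)h(v)^2-\tau(v0)h(v0)^2-\tau(v1)h(v1)^2 .$$
Summed over all $|v|<n$, the right side telescopes to
$$
\begin{aligned}
h(\emptyset)^2-\mathbb E_{x\sim\tau}[h(x)^2]
&=(1-\delta\mu(A))^2-1+(2\delta-\delta^2)\,\tau(A)\\
&=\delta^2\big(2+\mu(A)^2-\tau(A)\big)\ \ge\ \delta^2 .
\end{aligned}\tag{3}
$$
This proves the lemma. ∎

Equality holds when $n=1$ and $\tau,\mu$ are distinct point masses, so the constant cannot be improved.

### 3.3 Proof of Theorem 1

Let $T_1,\dots,T_N$ be the lengths that the races would have without the budget, counting a race that meets an oracle error as infinite. These variables are independent, and the tester accepts exactly when $\sum_jT_j\le B$.

*Suppose $d_{\rm TV}(\tau,\mu)>\varepsilon$.* Each race takes place at $v$ with probability $\tau(v)/n$. By Lemmas 2(a) and 3,
$$\Pr[T_j=\infty]\ \ge\ \frac1n\sum_{|v|<n}\tau(v)D_v\ >\ \frac{\varepsilon^2}{n}.$$
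So the tester accepts with probability at most $(1-\varepsilon^2/n)^N\le e^{-2}<1/3$.

*Suppose $\tau=\mu$.* No oracle error occurs, and Lemma 2(b) gives
$$\mathbb E[\min\{T_j,B\}]=\sum_{k=0}^{B-1}\Pr[T_j>k]\ \le\ 2+\ln B\ \le\ 8\ln N,$$
where the last inequality uses $B\le24N^2$ and $N\ge3$. Rejection implies $\sum_j\min\{T_j,B\}\ge B$. By Markov's inequality, this has probability at most $8N\ln N/B\le1/3$. ∎

## 4. Marginal access suffices for both distributions

This section is an extension and is not needed for Theorem 1. When both oracles return only the next bit, a full sample of $\tau$ costs $n$ queries. Simulating the tester of [AFL] directly then costs $\tilde O(n^2/\varepsilon^2)$ queries, as does the distance estimator of [PTXZ], which solves a harder problem. We avoid the extra factor of $n$ by racing at every prefix of each sample.

**Theorem 4.** Theorem 1 holds with only marginal prefix access to both $\tau$ and $\mu$.

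*Proof.* A *sweep* draws $x\sim\tau$ bit by bit and runs a race at each of the $n$ proper prefixes of $x$. Perform $m=\lceil4/\varepsilon^2\rceil$ sweeps, so that there are $N=mn$ races. Use the budget $B=\lceil24N\ln N\rceil$ and the same acceptance rule as before. There are again at most $N+4B$ queries. The analysis for $\tau=\mu$ is unchanged, because it did not use independence between races.

Suppose $\delta=d_{\rm TV}(\tau,\mu)>\varepsilon$. For $|v|\le n$ let $w(v)=\tau(v)\prod_u(1-D_u)$, where $u$ ranges over the proper prefixes of $v$. Given $x$, the races of a sweep are independent. By Lemma 2(a), a sweep therefore contains an infinite race with probability at least
$$f=1-\sum_{|x|=n}w(x)=\sum_{|v|<n}w(v)D_v ,$$
where the second equality follows by summing $w(v)-w(v0)-w(v1)=w(v)D_v$.

Take $h$ as in Lemma 3, and let $M_v=(1-p_v)h(v0)^2+p_vh(v1)^2$. By (2) and $M_v\le1$,
$$h(v)^2\le M_v+D_v\le(1-D_v)M_v+2D_v .$$
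Multiplying by $w(v)$ gives
$$2w(v)D_v\ \ge\ w(v)h(v)^2-w(v0)h(v0)^2-w(v1)h(v1)^2 .$$
Sum over $|v|<n$, and use $w(x)\le\tau(x)$ and (3):
$$2f\ \ge\ h(\emptyset)^2-\sum_{|x|=n}w(x)h(x)^2\ \ge\ \delta^2 .$$
The sweeps are independent, so the tester accepts with probability at most $(1-\varepsilon^2/2)^m\le e^{-2}<1/3$. ∎

**Remark.** The testers in [AFL] for interval queries, larger alphabets and product distributions are black-box reductions to their main theorem. They therefore inherit the bound of Theorem 1, with $n$ replaced by the number of bits in the encoding of a domain element.
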